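\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern, amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\cnv}{\,\lrcorner\,}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}

\title[Zariski-open subsets of hyperk\"ahler manifolds]{Zariski-open subsets of hyperk\"ahler manifolds and degenerate twistorial deformations}
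\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soldatenkov and Verbitsky showed that all degenerate twistorial deformations of a Lagrangian fibration over $\bbP^n$ are biholomorphic over the complement of a hyperplane. We prove the converse: up to bimeromorphic maps, this open manifold has no other hyperk\"ahler compactifications. More generally, an isomorphism between arbitrary Zariski-open subsets of hyperk\"ahler manifolds is either bimeromorphic or preserves Lagrangian fibrations on suitable models. It follows that the hyperk\"ahler manifolds sharing a Zariski-open subset with a given one are bimeromorphic to it or to members of finitely many degenerate twistorial families. For families of manifolds, and for pairs of manifolds of $\mathrm{K3}^{[n]}$- or OG10-type, we obtain a necessary and sufficient condition.
\end{abstract}

\maketitle

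{\small\tableofcontents}

\section{Introduction}

Let $X$ be a compact complex manifold. A Zariski-open subset $V\subset X$ is the complement of a proper closed analytic subset. A biholomorphic map between two such subsets need not be meromorphic at the boundary, so the complex manifold $V$ does not always determine the bimeromorphic type of $X$. See \cite{AD} for examples among surfaces.

Hyperk\"ahler geometry supplies examples in every even dimension. A Lagrangian fibration $\pi\colon X\to S$ on a hyperk\"ahler manifold has a degenerate twistorial deformation $\XX_t$, $t\in\bbC$, whose members are all fibred over $S$, see \cite{V}. Let $U\subset S$ be the complement of a hyperplane section. Using Moser's isotopy, Soldatenkov and Verbitsky \cite[Theorem 3.1]{SV1} proved that the preimages $\XX_{U,t}\subset\XX_t$ of $U$ are all biholomorphic to $X_U=\pi^{-1}(U)$. Abasheva and Rogov \cite{AR} then identified the $\XX_t$ with Shafarevich--Tate twists of $X$, studied earlier by Markman \cite{Mar2} for the $\mathrm{K3}^{[n]}$-type. It is now also known that every $\XX_t$ is K\"ahler \cite{SV2,Ab}.

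These results construct compactifications of $X_U$. They do not tell whether there are others, or whether the same phenomenon occurs for other open subsets and other deformations. We answer these questions, turning the theorem of Soldatenkov and Verbitsky into a characterization.

Consider first the case when $S=\bbP^n$ and $U$ is the complement of an arbitrary hyperplane. We prove in Theorem \ref{thm_hyp} that \emph{every hyperk\"ahler manifold containing $X_U$ as a Zariski-open subset is bimeromorphic to some $\XX_t$}. There is no assumption on the deformation type or on the singular fibres. Moreover, unless the fibres are isogenous to products of elliptic curves, every algebraic variety biholomorphic to $X_U$ is isomorphic to $\XX_{U,t}$ for some projective $\XX_t$, see Corollary \ref{cor_alg}.

Next we take an isomorphism between arbitrary Zariski-open subsets of two hyperk\"ahler manifolds, with no fibration given. Theorem \ref{thm_dich} says that \emph{either it is bimeromorphic, or it commutes with Lagrangian fibrations on bimeromorphic models, and these fibrations have the same base}. By Theorem \ref{thm_fin}, one of the two fibrations determines the degenerate twistorial family of the other up to finitely many choices.

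This has the following consequences. Up to bimeromorphic maps, degenerate twistorial deformations are the only non-trivial deformations of hyperk\"ahler manifolds over a disc whose members share Zariski-open subsets with the central one, see Corollary \ref{cor_fam}. For K3 surfaces and manifolds of $\mathrm{K3}^{[n]}$- or OG10-type the finite ambiguity disappears. Two such manifolds share a Zariski-open subset, up to subsets of codimension two, exactly when they are bimeromorphic to each other or to members of one degenerate twistorial family, see Theorem \ref{thm_known}. For arbitrary open subsets in the remaining deformation types we do not know whether ``finitely many'' can be replaced by ``one''.

Some of our tools are borrowed. Section \ref{sec_tors} is a version of Ogg--Shafarevich theory \cite{DG}, and related finiteness results for algebraic twists appear in \cite{EFGMS}. Detecting meromorphic objects by integrability, as in section \ref{sec_mer}, is an idea of Sakai \cite{Sa}. The endomorphism in section \ref{sec_hyp} is modelled on the recursion operator of a bi-Hamiltonian system. Theorem \ref{thm_dich} and its consequences use two results from recent preprints: the hyperk\"ahler SYZ theorem \cite{EM,OA} and, for non-projective manifolds, the K\"ahler minimal models of \cite{HX}. Theorems \ref{thm_fin} and \ref{thm_hyp} and Corollary \ref{cor_alg} use neither.

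\section{Lagrangian fibrations}

\subsection{Definitions and main properties}\label{sec_def}

A hyperk\"ahler manifold is a compact simply connected K\"ahler manifold $X$ whose holomorphic 2-forms are the multiples of a symplectic form $\Omega$. We write $2n$ for its dimension and $q$ for the BBF form. Our general references are \cite{Hu} and \cite{HM}.

Let $\pi\colon X\to S$ be a Lagrangian fibration with normal base, and let $S^\circ$ be the locus over which $\pi$ is smooth. The variety $S$ is projective of Picard number one. Let $\eta$ be the Fubini--Study form of a projective embedding, normalized so that $\ell=[\pi^*\eta]$ is the pull-back of the hyperplane class. Then $\XX_t$ is the manifold $X$ with the complex structure in which $\Omega+t\pi^*\eta$ is holomorphic symplectic. We use the following facts.

\begin{enumerate}
\item[(A)] The map $\pi$ is equidimensional. A smooth fibre $F$ is an abelian variety, and the kernel of $H^2(X,\bbQ)\to H^2(F,\bbQ)$ is $\ell^\perp$. By the invariant cycle theorem \cite{De}, the monodromy has no invariants in $H^1(F,\bbQ)$, and its invariants in $H^2(F,\bbQ)$ are spanned by a polarization.
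\item[(B)] On the complement $U$ of a hypersurface section, write $\eta=d\alpha$ with $\alpha$ of type $(1,0)$. The real vector field $w$ with $w\cnv\Omega=-t\pi^*\alpha$ is vertical, and its time-one flow is a biholomorphism $X_U\to\XX_{U,t}$ \cite[Theorems 2.7 and 3.1]{SV1}. We call it the Moser isomorphism. It acts trivially on the cohomology of $X_U$ and of the fibres. By the same argument, a change of projective embedding only rescales $t$.
\item[(C)] Every $\XX_t$ is hyperk\"ahler \cite{SV2,Ab}. If $h\in H^2(X,\bbQ)$ and $q(h,\ell)>0$, then $h$ has type $(1,1)$ on exactly one $\XX_t$, which we denote by $X(h)$. Since $q(h+k\ell)>0$ for $k\gg0$, Huybrechts's criterion shows that $X(h)$ is projective.
\item[(D)] A fibre-preserving holomorphic map between smooth families of tori, defined outside an analytic subset of codimension at least two, extends across this subset. Indeed, it lifts locally to the bundle of Lie algebras, where Hartogs' theorem applies.
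\end{enumerate}

\begin{defn}
Lagrangian fibrations $\pi\colon X\to S$ and $\pi'\colon X'\to S'$ are equivalent if, for some $t$, there is a bimeromorphic map $\XX_t\dashrightarrow X'$ covering an isomorphism $S\to S'$.
\end{defn}

This is an equivalence relation. To see it, let $u\colon X\dashrightarrow X'$ be bimeromorphic over $S$, and scale $\Omega'$ so that $u^*\Omega'=\Omega$. By (D), $u$ is an isomorphism where both fibrations are smooth, and there it identifies the vector fields of (B). So the product of the Moser isomorphisms preserves the closed graph of $u$. The sets $U$ cover $S$, hence $u$ is also a bimeromorphic map $\XX_t\dashrightarrow\XX'_t$ for every $t$.

\subsection{Torsors and residues}\label{sec_tors}

Let $A$ be an abelian scheme with a polarization $\lambda$ over a smooth variety $U$, and let $\Gamma$ be the local system of the groups $H_1(A_b,\bbZ)$. The sheaf of torsion sections of $A$ is $\Gamma_\bbQ/\Gamma$. Isomorphisms of the variations of Hodge structures $\Gamma$ come from algebraic isomorphisms of abelian schemes \cite[4.4.3]{De}.

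Let $P$ be an algebraic $A$-torsor. By a $\lambda$-bundle we mean a holomorphic $\bbQ$-line bundle $L$ on $P$ whose class on the fibres is $\lambda$. Choose a line bundle $M=L^k$. For $p\in P_b$ let $t_p\colon A_b\to P_b$ be the map $a\mapsto a+p$, and put
$$\mu_M\colon P\to A^\vee,\qquad \mu_M(p)=t_p^*M\otimes[-1]^*t_p^*M^{-1}.$$
Then $\mu_M(a+p)=\mu_M(p)+2k\lambda(a)$, so $\mu_M$ is finite and \'etale. The local sections of $P$ that are mapped to torsion sections form a torsor $P_L$ under $\Gamma_\bbQ/\Gamma$, which does not depend on $M$. Denote its class by
$$\kappa(P,L)\in H^1(U,\Gamma_\bbQ/\Gamma).$$

A class $y\in H^2(P,\bbQ)$ vanishing on the fibres has a Leray component in $H^1(U,\Gamma_\bbQ^\vee)$. Using $\lambda$, we regard this component as a class $\rho(y)\in H^1(U,\Gamma_\bbQ)$. The universal sign of this identification is fixed by the next lemma. A bar denotes reduction modulo $\Gamma$.

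\begin{lem}\label{lem_tors}
The classes $\kappa$ have the following properties.
\begin{enumerate}
\item $\kappa(P,L_2)-\kappa(P,L_1)=\bar\rho(c_1(L_2)-c_1(L_1))$.
\item If $L$ and $L'$ are algebraic, then a holomorphic isomorphism of torsors $f\colon P\to P'$ with $f(P_L)=P'_{L'}$ is algebraic. Such an $f$ exists if $\kappa(P,L)=\kappa(P',L')$.
\end{enumerate}
\end{lem}
\begin{proof}
{\it Part (1).} Let $M_j=L_j^k$. The bundle $M_2\otimes M_1^{-1}$ defines a section $\sigma$ of $A^\vee$, and $\mu_{M_2}=\mu_{M_1}+2\sigma$. On an open cover write $\sigma=k\lambda(\exp v_i)$, where $v_i$ are sections of the Lie algebra of $A$. Translation by $-\exp v_i$ carries $P_{L_1}$ to $P_{L_2}$. So the two classes differ, up to sign, by the reduction of the cocycle $v_i-v_j\in\Gamma_\bbQ$. By the exponential sequence, $k\lambda(v_i-v_j)$ represents the Leray component of $c_1(M_2\otimes M_1^{-1})$.

{\it Part (2).} The difference $\mu_{M'}\circ f-\mu_M$ is a torsion section of $A^\vee$, say of order $N$. Thus the graph of $f$ is a connected component of the algebraic \'etale cover $\{N\mu_M=N\mu_{M'}\}$ of $P$, and is algebraic. If the classes agree, an isomorphism $P_L\to P'_{L'}$ extends $A$-equivariantly to the required map.
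\end{proof}

Now let $X$ be projective, $U\subset S^\circ$ affine and $P=X_U$. A rational multiple $L$ of an ample bundle is a $\lambda$-bundle, and we write $\kappa(X)=\kappa(X_U,L)$. Let $\Delta\subset S\setminus U$ be a prime divisor. Restriction to a small loop around its general point, with monodromy $T$, defines residue maps
$$\res_\Delta\colon H^1(U,G)\to G_T=G/(T-1)G,\qquad G=\Gamma,\ \Gamma_\bbQ,\ \Gamma_\bbQ/\Gamma.$$

\begin{lem}\label{lem_res}
In this setting the following holds.
\begin{enumerate}
\item If $y\in H^2(X_U,\bbQ)$ vanishes on the fibres and extends over a neighbourhood of a general point of $\Delta$, then $\res_\Delta\rho(y)=0$.
\item A class in $H^1(U,\Gamma_\bbQ)$ has no residues if and only if it lies in $\rho(\ell^\perp)$.
\item If $\pi^*\Delta$ has a component of multiplicity $m$, then $m\res_\Delta\kappa(X)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $C\subset S$ be a general complete intersection curve and $C^\circ=C\cap U$. Then $X_C$ is smooth, and $\pi_1(C^\circ)\to\pi_1(U)$ is surjective.

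{\it Part (1).} Consider a small disc in $C$ around a point of $\Delta$. By the decomposition theorem \cite{BBD}, $R\pi_*\bbQ$ is the sum there of the complexes $j_*j^*R^k\pi_*\bbQ[-k]$ and of a complex supported at the centre. Here $j$ is the inclusion of the punctured disc. A class vanishing on a smooth fibre therefore vanishes over the punctured disc.

{\it Part (2).} One implication follows from (1). Let $K\subset H^2(X_U,\bbQ)$ be the mixed Hodge substructure of classes vanishing on the fibres. The Leray spectral sequence degenerates, so $\rho\colon K\to H^1(U,\Gamma_\bbQ)$ is onto. Its kernel is that of the restriction $i^*\colon K\to H^2(X_{C^\circ},\bbQ)$, because $H^2(C^\circ,\bbQ)=0$ and $H^1(U,\Gamma_\bbQ)$ injects into $H^1(C^\circ,\Gamma_\bbQ)$.

If $\rho(y)$ has no residues, then $i^*y$ vanishes over small punctured discs around the points of $C\setminus C^\circ$. By Mayer--Vietoris it extends to $X_C$, so it has weight two. By strictness, $i^*y=i^*y'$ with $y'\in W_2K$. The class $y'$ extends to $X$, and the extension lies in $\ell^\perp$ by (A).

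{\it Part (3).} Let $\mathbb K=\bbC((z))$ be the completed local field of $C$ at a point of $\Delta$. The residue of $\kappa(X)$ is an element of $H^1(\mathbb K,A_{\rm tors})$. Its image in $H^1(\mathbb K,A)$ is the class of $P$. This class is killed by $m$, since $P$ has a point of degree $m$ over $\mathbb K$. The kernel of $H^1(\mathbb K,A_{\rm tors})\to H^1(\mathbb K,A)$ is $A(\mathbb K)\otimes\bbQ/\bbZ$. It vanishes, because the identity component of the N\'eron model gives a divisible subgroup of finite index in $A(\mathbb K)$.
\end{proof}

\begin{cor}\label{cor_crit}
Let $X$ and $X'$ be projective and fibred over $S$, and let $X_U$ and $X'_U$ be torsors under the same $A$. If $\kappa(X')-\kappa(X)=\bar x$ for a class $x\in H^1(U,\Gamma_\bbQ)$ without residues, then the fibrations are equivalent.
\end{cor}
\begin{proof}
Write $x=\rho(y)$ with $y\in\ell^\perp$, and put $h=c_1(L)+y$. Let $L_h$ be the $\bbQ$-line bundle of class $h$ on $X(h)$. After shrinking $U$, the Moser isomorphism and Lemma \ref{lem_tors}(1) give $\kappa(X(h)_U,L_h)=\kappa(X)+\bar x=\kappa(X')$. Apply Lemma \ref{lem_tors}(2).
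\end{proof}

\subsection{The special K\"ahler metric}

We recall the geometry of $S^\circ$ from \cite{DM,Fr}. A local holomorphic 1-form $\alpha$ on $S_{\rm reg}$ defines a vertical vector field $v_\alpha$ by $v_\alpha\cnv\Omega=\pi^*\alpha$. Over $S^\circ$ this identifies $\Gamma$ with a lattice of closed holomorphic 1-forms. Their primitives define a multivalued immersion $r\colon S^\circ\to\Gamma_\bbC^\vee=H^1(F,\bbC)$. Its derivative $\partial_\xi r$ is the class of $\xi\cnv\Omega$ in $H^{1,0}(F)$, and is a single-valued section of the flat bundle.

Let $Q$ be the flat symplectic form on $\Gamma^\vee_\bbR$ given by the polarization. Then $Q(\partial_\xi r,\partial_\zeta r)=0$, and
$$g(\xi,\zeta)=iQ(\partial_\xi r,\overline{\partial_\zeta r})$$
is a K\"ahler metric. Its K\"ahler form is a constant multiple of $\pi_*(\Omega\wedge\overline\Omega\wedge\omega^{n-1})$, where $\omega$ is a K\"ahler form on $X$.

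\begin{lem}\label{lem_area}
There is a constant $c>0$ such that, for every irreducible curve $C\subset S$ meeting $S^\circ$, the area of $C\cap S^\circ$ equals $c\deg C$.
\end{lem}
\begin{proof}
The closure $Y$ of $\pi^{-1}(C\cap S^\circ)$ is a subvariety of dimension $n+1$ in every $\XX_t$. For real $s$ put $t=-s\,q(\Omega,\overline\Omega)/q(\ell,\omega)$. The class $\omega_s=\omega+s(\Omega+\overline\Omega)$ has type $(1,1)$ on $\XX_t$, so $\int_Y(\Omega+t\ell)\,\omega_s^n=0$. Differentiating at $s=0$ gives
$$n\int_Y\Omega\,\overline\Omega\,\omega^{n-1}=\frac{q(\Omega,\overline\Omega)}{q(\ell,\omega)}\int_Y\ell\,\omega^n=\frac{q(\Omega,\overline\Omega)}{q(\ell,\omega)}\,\deg C\int_F\omega^n,$$
as required.
\end{proof}

\begin{lem}\label{lem_split}
Let $\psi\colon\bbP^1\times\bbP^1\dashrightarrow S$ be a rational map whose image is a surface meeting $S^\circ$. If $\partial_1\partial_2(r\circ\psi)=0$ in the coordinates $s_1,s_2$, then $\psi^*g=g_1(s_1)|ds_1|^2+g_2(s_2)|ds_2|^2$.
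\end{lem}
\begin{proof}
The section $r_1=\partial_1(r\circ\psi)$ is flat in the direction $s_2$, so its length depends only on $s_1$. The symmetric statement holds for $r_2$. On a general line $s_2=\mathrm{const}$, the form $Q(r_1,\bar r_2)\,ds_1$ is holomorphic outside a finite set. It is square integrable, because $r_2$ has constant length and the line has finite area by Lemma \ref{lem_area}. So it extends holomorphically to $\bbP^1$ and vanishes.
\end{proof}

\begin{lem}\label{lem_base}
Let $X\to S$ and $X'\to S'$ be Lagrangian fibrations. If a biholomorphism $X_U\to X'_{U'}$ covers an algebraic isomorphism $U\to U'$ of Zariski-open subsets, then the latter extends to an isomorphism $S\to S'$.
\end{lem}
\begin{proof}
Identify $U$ with $U'$ and shrink it. By (B) and (C) we may assume that $X$ and $X'$ are projective. Then $X_U$ and $X'_U$ are torsors under one abelian scheme $A$. By (A) there are ample bundles $M$, $M'$ with the same class on the fibres. The fibre product $Z$ of $\mu_M$ and $\mu_{M'}$ is finite and \'etale over both torsors.

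Pull $\Omega'$ back to $Z$ and take its trace on $X_U$. Algebraic correspondences preserve holomorphic forms on smooth projective varieties, so the result is a multiple of $\Omega$. A local section $v$ of the Lie algebra of $A$ defines compatible vector fields on $X_U$, $Z$ and $X'_U$. Contracting with them, we see that $v\cnv\Omega'$ and $v\cnv\Omega$, as forms on $U$, differ by a constant factor independent of $v$. So the two special K\"ahler metrics are proportional.

Let $p\colon W\to S$ and $p'\colon W\to S'$ be a common resolution. By Lemma \ref{lem_area}, for some $c'>0$ the class $p'^*\OO(1)-c'p^*\OO(1)$ has degree zero on all irreducible curves meeting $U$. These include general complete intersections of arbitrary very ample divisors, so the class is numerically trivial by the Hodge index theorem. Thus $p$ and $p'$ contract the same curves, and $S\simeq S'$ by normality.
\end{proof}

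\section{Zariski-open subsets}

\subsection{Meromorphic functions}\label{sec_mer}

To accommodate flops, we ignore subsets of codimension two.

\begin{defn}
An isomorphism in codimension one $V\dashrightarrow V'$ is a biholomorphism between the complements of closed analytic subsets of codimension at least two in $V$ and $V'$. Compact manifolds $X$ and $X'$ share a Zariski-open subset if there is such an isomorphism between Zariski-open subsets $V\subset X$ and $V'\subset X'$.
\end{defn}

Bimeromorphic hyperk\"ahler manifolds are isomorphic in codimension one. Hence, by (B), two hyperk\"ahler manifolds bimeromorphic to members of one degenerate twistorial family share a Zariski-open subset.

Let $R(V)$ be the ring of meromorphic functions on $X$ that are holomorphic on $V$.

\begin{lem}\label{lem_fun}
Let $X$ be hyperk\"ahler, $X'$ any compact complex manifold, and $f\colon V\dashrightarrow V'$ an isomorphism in codimension one of Zariski-open subsets. Then $f_*\Omega^n$ extends to a holomorphic form $\theta$ on $X'$, and $f^*R(V')=R(V)$.
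\end{lem}
\begin{proof}
By Hartogs' theorem, $f$ identifies holomorphic functions and forms on $V$ and $V'$. The form $f_*\Omega^n$ is square integrable, so it extends to $X'$. We claim that $u\in\OO(V')$ lies in $R(V')$ if and only if $\int|u|^{2/k}|\theta|^2<\infty$ for some integer $k>0$.

The condition is necessary, since small negative powers of a non-zero holomorphic function are locally integrable. Conversely, write locally $\theta=\theta_0\,dz$. The mean value inequality for the plurisubharmonic function $|u\theta_0^k|^{2/k}$ bounds it by a negative power of the distance to $X'\setminus V'$. So $u$ is meromorphic. The same criterion holds on $X$ with $\Omega^n$, and $f$ preserves it.
\end{proof}

\subsection{A non-meromorphic isomorphism preserves a Lagrangian fibration}

We will use the SYZ theorem \cite[Theorem 1.2]{EM}, see also \cite{OA}. It states that a non-trivial nef line bundle with $q=0$ has a power that is pulled back from an ample bundle on the base of a Lagrangian fibration.

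\begin{thm}\label{thm_dich}
Let $f\colon V\dashrightarrow V'$ be an isomorphism in codimension one between Zariski-open subsets of hyperk\"ahler manifolds $X$ and $X'$. Assume that $f$ does not extend to a bimeromorphic map. Then, after replacing $X$ and $X'$ by bimeromorphic hyperk\"ahler manifolds, there are Lagrangian fibrations $X\to S$ and $X'\to S$ and a Zariski-open $U\subset S$ such that $f$ induces a biholomorphism $X_U\to X'_U$ over $U$.
\end{thm}
\begin{proof}
Let $D_i$ be the divisorial components of $X\setminus V$. By \cite[section 4]{Bo}, a prime divisor pairs non-negatively under $q$ with any other prime divisor and with any modified nef class. Consider the matrix $q(D_i,D_j)$.

{\it Step 1.} Suppose that it is negative definite or empty. There is then an effective $\bbQ$-divisor $E$ supported on the $D_i$ with $q(E,D_i)<0$ for all $i$. Scale it so that $(X,E)$ is klt, and choose a K\"ahler class $\beta$ with $q(E+\beta,D_i)<0$ for all $i$.

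A compact K\"ahler generalized klt pair with big adjoint class has a log terminal model, by \cite[Theorem 1.1]{HX}, or by \cite{BCHM} in the projective case with $\beta$ ample. We obtain a bimeromorphic map $X\dashrightarrow Y$ to a normal compact space, extracting no divisors. It gives a decomposition $E+\beta=P+N$, where $P$ is modified nef and $N$ is an effective combination of contracted divisors. Since $q(N,D_i)<0$, all $D_i$ are contracted.

By Siu's theorem \cite{Siu}, a meromorphic map from a manifold to a compact K\"ahler manifold extends across analytic subsets of codimension at least two. So $f$ is meromorphic on $V$, and then on $Y_{\rm reg}$. Near a singular point of $Y$ choose a finite map $p$, of degree $k$, onto a ball. The map $b\mapsto f(p^{-1}b)\in\mathrm{Sym}^kX'$ is meromorphic outside codimension two, and its general value consists of distinct points. It lifts to a K\"ahler resolution of $\mathrm{Sym}^kX'$, hence extends to the ball. The incidence relation of this extension is a $2n$-dimensional analytic set containing the graph of $f$. So $f$ is meromorphic on $Y$, and therefore bimeromorphic, contrary to our assumption.

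{\it Step 2.} Suppose that an integral combination $E$ of the $D_i$ has $q(E)>0$. Replacing the coefficients by their absolute values does not decrease $q(E)$, so we may take $E$ effective. Then $X$ is projective and $E$ is big, so $R(V)$ generates $\bbC(X)$. By Lemma \ref{lem_fun} the map $f^{-1}$ is meromorphic on $X'$, again a contradiction.

{\it Step 3.} The matrix is thus negative semi-definite and degenerate. Taking absolute values, we find an effective divisor $E\ne0$ in its kernel. It has $q(E)=0$ and pairs non-negatively with every prime divisor. If $X$ is projective, such a divisor becomes nef on a birational hyperk\"ahler model \cite{MZ}, and we pass to that model. This does not change $R(V)$. If $X$ is not projective, then $\mathrm{NS}(X)$ is negative semi-definite, so $E$ has degree zero on all curves. As $E$ lies in the closed positive cone, it is nef \cite{Hu}.

By the SYZ theorem, a multiple of $E$ is the pull-back of an ample divisor under a Lagrangian fibration $\pi\colon X\to S$. Since $q(D_i,\ell)=0$, the divisors $D_i$ miss a general fibre, by (A). Hence the fraction field of $R(V)$ is $\bbC(S)$.

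{\it Step 4.} The same reasoning gives a fibration $\pi'\colon X'\to S'$. By Lemma \ref{lem_fun}, $f$ covers a birational map $S\dashrightarrow S'$. Choose Zariski-open subsets $U\simeq U'$ over which both fibrations are smooth and there are no boundary divisors. The map $f$ is defined on $X_U$ after removing, one after another, finitely many analytic subsets of codimension at least two. It extends to $X_U$ by (D), and $f^{-1}$ extends to $X'_{U'}$. Finally, $S\simeq S'$ by Lemma \ref{lem_base}.
\end{proof}

\begin{thm}\label{thm_fin}
Fix a Lagrangian fibration $\pi\colon X\to S$. The Lagrangian fibrations $\pi'\colon X'\to S$ that are biholomorphic to $\pi$ over some Zariski-open subset of $S$ form finitely many equivalence classes.
\end{thm}
\begin{proof}
We may assume that $X$ and $X'$ are projective. Fix an affine $U_0\subset S^\circ$ with boundary divisors $\Delta_i$. The biholomorphism is defined over an affine $U\subset U_0$ that depends on $X'$, and it makes $\kappa(X')$ an element of $H^1(U,\Gamma_\bbQ/\Gamma)$.

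By Lemma \ref{lem_fun} the measures $\nu=\pi_*|\Omega^n|^2$ and $\pi'_*|\Omega'^n|^2$ are proportional. Let $z$ be a local equation of a prime divisor $\Delta$ at its general point. If $\pi'^*\Delta$ has a component of multiplicity $m$, then $|z|^{-2/m}$ is not locally $\nu$-integrable. When $\Delta$ meets $U_0$, where $\nu$ is smooth, this forces $m=1$. When $\Delta=\Delta_i$, it bounds $m$ in terms of $X$. By Lemma \ref{lem_res}(3), $\kappa(X')$ extends to $U_0$ and belongs to
$$G=\{\kappa\in H^1(U_0,\Gamma_\bbQ/\Gamma)\mid N\res_{\Delta_i}\kappa=0\text{ for all }i\},$$
where $N>0$ does not depend on $X'$.

The subgroup $H^1(U_0,\Gamma)\otimes\bbQ/\bbZ$ has finite index in $H^1(U_0,\Gamma_\bbQ/\Gamma)$. It meets $G$ in the kernel of $u\otimes\bbQ/\bbZ$, where $u\colon H^1(U_0,\Gamma)\to\bigoplus_i\Gamma_{T_i}$ is $N$ times the residue map. For any homomorphism $u$ of finitely generated abelian groups, the image of $\ker(u\otimes\bbQ)$ has finite index in $\ker(u\otimes\bbQ/\bbZ)$. So the reductions of classes without residues have finite index in $G$. By Corollary \ref{cor_crit}, two fibrations whose classes lie in the same coset are equivalent.
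\end{proof}

\subsection{The complement of a hyperplane}\label{sec_hyp}

Here $S=\bbP^n$, $H$ is any hyperplane, and $U=\bbP^n\setminus H=\bbC^n$. By Corollary \ref{cor_crit}, the difficulty lies in the classes on $X_U$ that do not extend to $X$. They can occur on the Hilbert scheme of an elliptic K3 surface. We show that whenever they occur, the periods have the same shape as in that example.

\begin{lem}\label{lem_hilb}
Assume that $X$ is projective and that $H^2(X,\bbQ)\to H^2(X_U,\bbQ)$ is not surjective.
\begin{enumerate}
\item The divisor $\pi^*H$ is reduced.
\item There is an affine identification of $U$ with the space of monic polynomials of degree $n$, with the following property. Over a Zariski-open set $Y$ of ordered roots $(z_1,\dots,z_n)$ there is an $S_n$-equivariant decomposition of variations of Hodge structures
$$\Gamma_\bbQ=\bigoplus_i z_i^*\Gamma_{0,\bbQ},\qquad\Gamma\cap z_i^*\Gamma_{0,\bbQ}=z_i^*\Gamma_0.$$
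Here $\Gamma_0$ is the homology of a family of elliptic curves over a cofinite set $B\subset\bbC$, and $H^0(B,\Gamma_0)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
{\it Step 1.} By assumption, $H^2(X_U)/W_2\ne0$. This quotient has Hodge types $(2,1)$, $(1,2)$ and $(2,2)$. So there is a closed holomorphic 2-form $\sigma$ on $X_U$, with logarithmic poles at infinity, that is not a multiple of $\Omega$ \cite{De}. Its class on a smooth fibre is invariant and of type $(2,0)$, so $\sigma$ vanishes on the smooth fibres by (A). Therefore
$$v_\alpha\cnv\sigma=\pi^*(\varphi^*\alpha)$$
for an endomorphism $\varphi$ of the tangent bundle of $U\cap S^\circ$.

At a general point of a vertical divisor, $\pi$ has the form $(w_1^m,w_2,\dots,w_n)$. Hence a form on the base is holomorphic, respectively logarithmic, along a divisor if its pull-back is. The fields $v_\alpha$ are tangent to vertical divisors, so contraction with them preserves logarithmic forms. It follows that $\varphi$ extends to a morphism $T_{\bbP^n}(-\log H)\to T_{\bbP^n}$.

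A constant vector field $\xi$ on $U$ vanishes along $H$ as a section of $T_{\bbP^n}(-\log H)$. So $\varphi\xi$ is a vector field on $\bbP^n$ vanishing along $H$, that is, a combination of a constant field and the Euler field. Thus
$$\varphi_x(\xi)=M\xi+a(\xi)\,x,\qquad x\in\bbC^n,$$
for a matrix $M$ and a linear form $a$. The endomorphism $\varphi$ is not a constant scalar $b$. Otherwise $\sigma-b\Omega$ would come from a section of $\Omega^2_{\bbP^n}(\log H)$, and this bundle has no non-zero sections.

For a local section $\gamma$ of $\Gamma$, the time-one flow of $v_\gamma$ is the identity. By Cartan's formula it adds $\pi^*d(\varphi^*\gamma)$ to $\sigma$. Hence
\begin{equation}\label{eqn_closed}
d(dr\circ\varphi)=0.
\end{equation}

{\it Step 2.} We claim that no eigenvector $\zeta$ of $M$ lies in $\ker a$. Otherwise, after subtracting a multiple of $\Omega$ from $\sigma$, we have $\varphi\zeta=0$. Choose a constant field $\xi$ such that $w=\varphi\xi$ is not identically zero. Evaluating (\ref{eqn_closed}) on $\zeta$ and $\xi$ gives $\partial_\zeta(\partial_wr)=0$.

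If $w$ is a constant multiple of $\zeta$, then $\zeta$ has constant length along the lines parallel to it. These lines have infinite area, contradicting Lemma \ref{lem_area}.

Otherwise a general point lies in an affine plane $\Pi$ tangent to $\zeta$ and $w$. In suitable affine coordinates on $\Pi$ we have $\zeta=\partial_{y_1}$, while $w$ is $\partial_{y_2}$ or a multiple of $y_1\partial_{y_1}+y_2\partial_{y_2}$. Put $(s_1,s_2)=(y_1,y_2)$ in the first case and $(s_1,s_2)=(y_1/y_2,y_2)$ in the second. Then $\partial_{s_1}\partial_{s_2}r=0$, so by Lemma \ref{lem_split} the metric on $\Pi$ is a product. The level curves of $s_1$ and $s_2$ are lines, so each factor has area $c$. A general line in $\Pi$ maps with degree one to both factors, and has area $2c$. This contradicts Lemma \ref{lem_area}.

{\it Step 3.} In particular $a\ne0$, so $\tr\varphi=\tr M+a(x)$ has a pole along $H$. The form $n\sigma\wedge\Omega^{n-1}=\pi^*(\tr\varphi)\,\Omega^n$ has at most simple poles. This proves (1).

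The characteristic polynomial
$$\det(z-\varphi_x)=\det(z-M)\bigl(1-a((z-M)^{-1}x)\bigr)$$
is an affine function of $x$. The kernel of its linear part is the $M$-invariant subspace $\bigcap_k\ker(aM^k)$, which is zero by Step 2. So it identifies $U$ with the space of monic polynomials, and the roots $z_i$ are coordinates at a general point.

Put $\beta_i=a\circ(z_i-M)^{-1}$. Differentiating $\beta_i(x)=1$ shows that $dz_i$ is proportional to $\beta_i$. Also $\beta_i\circ\varphi=\beta_iM+a=z_i\beta_i$. Hence $\varphi\partial_i=z_i\partial_i$, where $\partial_i=\partial/\partial z_i$, and (\ref{eqn_closed}) becomes $\partial_i\partial_jr=0$ for $i\ne j$.

{\it Step 4.} Let $Y$ consist of the tuples of distinct roots lying over $S^\circ$, and let $B=z_i(Y)$. By Lemma \ref{lem_split}, applied to the coordinate planes, the fields $\partial_i$ are pairwise orthogonal. So $\Gamma^\vee_\bbC$ is the $Q$-orthogonal sum of the real subbundles $W_i=\langle\partial_ir,\overline{\partial_ir}\rangle$.

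The bundle $W_i$ is parallel in the directions $z_j$, $j\ne i$. Being the orthogonal complement of the other summands, it is also parallel in the direction $z_i$. Its frame is flat along the connected fibres of $z_i\colon Y\to B$. Hence $W_i=z_i^*W_0$ for a real variation of Hodge structures $W_0$ on $B$, the same for all $i$ by symmetry.

A flat section $e$ of $W_0$ gives a monodromy invariant section $\sum e(z_i)$ of $\Gamma_\bbC^\vee$, so $H^0(B,W_0)=0$ by (A). Consequently $W_i$ is exactly the space of invariants of the fundamental group of a general fibre of $z_i$. It is therefore defined over $\bbQ$. Identify $\Gamma_\bbQ$ with its dual by the polarization and define $\Gamma_0$ by $z_i^*\Gamma_0=\Gamma\cap W_i$. This proves (2).
\end{proof}

\begin{thm}\label{thm_hyp}
Let $\pi\colon X\to\bbP^n$ be a Lagrangian fibration and $U$ the complement of any hyperplane. Every hyperk\"ahler manifold $X'$ that contains a Zariski-open subset biholomorphic to $X_U$ is bimeromorphic to $\XX_t$ for some $t\in\bbC$.
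\end{thm}
\begin{proof}
{\it Step 1.} Let $f\colon X_U\to V'\subset X'$ be the biholomorphism. By (A), $f^*\Omega'$ vanishes on a smooth fibre $F$. A Lagrangian torus in a hyperk\"ahler manifold is a fibre of a Lagrangian fibration \cite{GLR,HW,Ma2}. So $f(F)$ is a fibre of some $\pi'\colon X'\to S'$.

The map $\pi'\circ f$ contracts $F$, hence all smooth fibres, hence all fibres since $\pi$ is open. Thus it descends to $u\colon U\to S'$. The fibres of $u$ are discrete, because $\pi'$ is equidimensional. So the compact set $f(\pi^{-1}b)$ is open in the connected fibre of $\pi'$ over $u(b)$, and equals it. Therefore $u$ is injective and $V'=\pi'^{-1}(u(U))$.

By Lemma \ref{lem_fun} the inverse of $u$ is rational. By Lemma \ref{lem_base} we may assume that $S'=\bbP^n$ and that $f\colon X_U\to X'_U$ is a map over $U$. We show that $\pi$ and $\pi'$ are equivalent. By (B) and (C), we may take $X$ and $X'$ projective.

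{\it Step 2.} Choose $\bbQ$-line bundles $L$, $L'$ on $X$, $X'$ with class $\lambda$ on the fibres, and a sufficiently small affine $U^\circ\subset U$. Put
$$x=\rho(f^*c_1(L')-c_1(L))\in H^1(U^\circ,\Gamma_\bbQ).$$
Then $\bar x=\kappa(X')-\kappa(X)$ by Lemma \ref{lem_tors}. By Lemma \ref{lem_res}(1), $x$ can have a residue only along $H$. By Corollary \ref{cor_crit}, it suffices to find a class $y\in H^1(U^\circ,\Gamma)$ such that $x-y$ has no residues.

If every rational class of degree two on $X_U\simeq X'_U$ extends to $X$, or every such class extends to $X'$, take $y=0$. Otherwise Lemma \ref{lem_hilb} applies to both manifolds. Both pull-backs of $H$ are then reduced, so $\res_H\bar x=0$ by Lemma \ref{lem_res}(3). This means that $\res_Hx$ is represented by an integral vector $\gamma\in\Gamma$.

Near a general point of $H$ one root, say $z_1$, tends to infinity and the others stay finite. The local monodromy acts trivially on $z_j^*\Gamma_0$ for $j\ge2$. Moving $z_j$ along a loop in $B$ commutes with the loop around $H$, and so preserves $\res_Hx$. As $H^0(B,\Gamma_0)=0$, the components of $\gamma$ with $j\ge2$ vanish. Thus $\gamma\in z_1^*\Gamma_0$.

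{\it Step 3.} Consider the exact sequence
$$H^1(B,\Gamma_0)\to\bigoplus_{p\in\bbP^1\setminus B}(\Gamma_0)_{T_p}\to H^2_c(B,\Gamma_0)=(\Gamma_0)_{\pi_1(B)}.$$
Let $J\to\bbP^1$ be the minimal elliptic surface with a section defined by $\Gamma_0$. It has a singular fibre, so it is simply connected \cite{FM}. By Kodaira's classification, $H_1(J_p,\bbZ)$ is the quotient of $(\Gamma_0)_{T_p}$ by its torsion. So the quotient of $(\Gamma_0)_{\pi_1(B)}$ by the images of all these torsion subgroups is $H_1(J,\bbZ)=0$. It follows that some $y_0\in H^1(B,\Gamma_0)$ has, modulo torsion, residue $\gamma$ at infinity and no other residues.

The choice of a root $z_1$ defines an \'etale cover of $U^\circ$ of degree $n$. On it $z_1^*y_0$ is a class with coefficients in $z_1^*\Gamma_0\subset\Gamma$. Let $y\in H^1(U^\circ,\Gamma)$ be its transfer. Along a divisor meeting $U$ all roots stay finite, so the residue of $y$ is torsion. Along $H$ only the root tending to infinity contributes, and the residue is $\gamma$ modulo torsion. So $x-y$ has no residues.
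\end{proof}

\begin{rem}
For $n\ge2$ the theorem also holds when $H$ is a general hypersurface of any degree. Step 1 is unchanged. The residue $\res_Hx$ is invariant under $\pi_1(H\cap S^\circ)$, which surjects onto $\pi_1(S^\circ)$, so it vanishes by (A).
\end{rem}

\section{Applications}

\subsection{Algebraic structures}

In the algebraic category no condition on the compactification is needed, apart from the case described in Lemma \ref{lem_hilb}.

\begin{cor}\label{cor_alg}
Let $\pi$ and $U$ be as in Theorem \ref{thm_hyp}. Assume that a very general fibre is not isogenous to a product of elliptic curves. Then every algebraic variety $Y$ biholomorphic to $X_U$ is algebraically isomorphic to $\XX_{U,t}$ for some projective $\XX_t$.
\end{cor}
\begin{proof}
Let $f\colon X_U\to Y$ be a biholomorphism. Apply Lemma \ref{lem_fun} to a smooth completion of $Y$. It shows that the proper map $\pi\circ f^{-1}\colon Y\to U$ is algebraic. Its generic fibre is a torsor under an abelian variety, so some algebraic line bundle $L'$ on $Y$ is ample on this fibre.

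By Lemma \ref{lem_hilb}, applied to any projective $\XX_t$, the class $f^*c_1(L')$ extends to a rational class $h$ on $X$. Replace $X$ by $X(h)$ and $L'$ by a power. There is then a line bundle $L$ on $X$ such that $f^*L'\otimes L^{-1}$ has zero integral Chern class on $X_U$. This bundle comes from $H^1(X_U,\OO)=H^0(U,R^1\pi_*\OO_X)$.

By Matsushita's theorem \cite{Ma1}, the map $\alpha\mapsto v_\alpha\cnv c_1(L)$ is an isomorphism $\Omega^1_{\bbP^n}\to R^1\pi_*\OO_X$. Hence, composing $f$ with the flow of a suitable $v_\alpha$, $\alpha\in H^0(U,\Omega^1)$, we can arrange that $f^*L'\simeq L$ on every smooth fibre. By Lemma \ref{lem_tors}(2), $f$ is now birational. Being also biholomorphic, it is an algebraic isomorphism.
\end{proof}

\begin{rem}
Some assumption on the fibres is necessary. For $n=1$, logarithmic transformations along a smooth fibre at infinity give further algebraic structures, see \cite{FM} and the introduction of \cite{AD}.
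\end{rem}

\subsection{Deformations that preserve a Zariski-open subset}

\begin{cor}\label{cor_fin}
For every hyperk\"ahler manifold $X$ there are finitely many degenerate twistorial families with the following property. Any hyperk\"ahler manifold sharing a Zariski-open subset with $X$ is bimeromorphic to $X$ or to a member of one of them.
\end{cor}
\begin{proof}
A Lagrangian fibration on a model of $X$ is determined, up to bimeromorphic maps, by the isotropic ray spanned by $\ell$. If $X$ is not projective, there is at most one such ray. If $X$ is projective, $\mathrm{Bir}(X)$ acts on the rational hull of the closed movable cone with a rational polyhedral fundamental domain \cite[Theorem 6.25]{Mar1}. An isotropic ray in this domain is extremal, so there are finitely many orbits of them. Now apply Theorems \ref{thm_dich} and \ref{thm_fin}.
\end{proof}

\begin{cor}\label{cor_fam}
For a smooth family of hyperk\"ahler manifolds $\YY_s$ over a disc, the following are equivalent.
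\begin{enumerate}
\item Every $\YY_s$ shares a Zariski-open subset with $\YY_0$.
\item This holds for uncountably many $s$.
\item Either all $\YY_s$ are bimeromorphic, or $\YY_s$ is bimeromorphic to $\XX_{t(s)}$ for a degenerate twistorial family $\XX$ and a holomorphic function $t(s)$.
\end{enumerate}
\end{cor}
\begin{proof}
Only (2)$\Rightarrow$(3) needs proof. By the Torelli theorem of Verbitsky, in the form \cite[Theorem 1.3]{Mar1}, two hyperk\"ahler manifolds are bimeromorphic exactly when some parallel transport operator is a Hodge isometry on $H^2$. There are countably many parallel transport operators.

So, by Corollary \ref{cor_fin}, one such operator sends the periods of uncountably many $\YY_s$ either to the period of $\YY_0$, or into the line $\langle\Omega,\ell\rangle$ of a fixed family $\XX$. By the identity principle this holds for all $s$. The point $\ell$ is not a period, so in the second case the periods are $\Omega+t(s)\ell$ with $t$ holomorphic. Apply the Torelli theorem again.
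\end{proof}

\subsection{Manifolds of \texorpdfstring{$\mathrm{K3}^{[n]}$}{K3[n]}- and OG10-type}

\begin{thm}\label{thm_known}
Let each of $X$ and $X'$ be a K3 surface or a manifold of $\mathrm{K3}^{[n]}$- or OG10-type. They share a Zariski-open subset if and only if they are bimeromorphic to each other or to two members of one degenerate twistorial family.
\end{thm}
\begin{proof}
By Theorem \ref{thm_dich}, we must show that two fibrations on such manifolds that are biholomorphic over a Zariski-open $U\subset S$ are equivalent.

{\it Step 1.} Call a fibration principal if some $h\in H^2(X,\bbZ)$ restricts to a principal polarization $\lambda$ of the fibres. Let $L$ be the line bundle of class $h$ on $X(h)$. The map $p\mapsto t_p^*L$ identifies the generic fibre of $X(h)$ with the torsor $\Pic^\lambda(A)$, which depends only on $A$. So the claim holds if both fibrations are principal.

For the types under consideration, the Fujiki relation gives $\int h^n\ell^n=n!\,q(h,\ell)^n$. A fibration over $\bbP^n$ is therefore principal if $\ell=\pi^*c_1(\OO(1))$ has divisibility one. This holds for K3 surfaces. For the OG10-type, the base is $\bbP^n$ and $\ell$ is primitive \cite{MO}. The square of its divisibility divides the discriminant $3$, so the fibration is again principal.

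{\it Step 2.} We recall Markman's description \cite{Mar2} of fibrations of $\mathrm{K3}^{[n]}$-type. The lattice $H^2(X,\bbZ)$ is the orthogonal complement of a primitive vector $v$ in a unimodular lattice $\Lambda$ of rank 24. Take $\ell$ primitive. For any isotropic $m\in\Lambda$ with $(m,\ell)=-1$ there is a $t$ with $(m,\Omega+t\ell)=0$. The Hodge structure of $\XX_t$ makes $\Lambda$ the Mukai lattice of a K3 surface $\Sigma$ with $H^2(\Sigma,\bbZ)=\ell^\perp/\ell$. Here $m=(1,0,0)$, $\ell=(0,0,1)$ and $v=(0,dN,s)$, with $N$ primitive, nef and big.

By the Torelli theorem \cite[Theorems 1.3, 1.6 and 9.8]{Mar1}, $\XX_t$ is birational to the moduli space $M(v)$ of stable sheaves, and its fibration corresponds to the support map $M(v)\to|dN|$. Varying $m$ changes $s$ by an arbitrary multiple of $d$. So every fibration is equivalent to such a support map, and the equivalence class depends on $s$ only modulo $d$. The divisibility of $\ell$ is $d$, so the fibration is principal if $d=1$.

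We may thus assume that $X=M(0,dN,s)$ with $d\ge2$. The generic curve $C\in|dN|$ is smooth \cite{SD}, and the generic fibre of $X$ is $\Pic^k(C)$, where $k=s+n-1$. After passing to an equivalent fibration, the generic fibre of $X'$ is also a torsor of the form $\Pic^{k'}(C)$. If $X'$ is principal, this follows from Step 1 with $k'=n-1$. Otherwise it follows from the Torelli theorem for curves \cite{Se}: an isomorphism of polarized Jacobians over a field is induced, up to sign, by an isomorphism of the curves.

After shrinking $U$, the biholomorphism gives a holomorphic section of $\Pic^e$ over $U$, where $e=k'-k$. It remains to prove that $d$ divides $e$, for then $X'$ is birational over the base to $M(0,dN,s+e)$.

{\it Step 3.} Take general sections $a\in H^0(\Sigma,N)$ and $b\in H^0(\Sigma,dN)$. By \cite{SD}, the curve $C_0=\{a=0\}$ is either smooth of genus at least two, or a tree formed by a section and some smooth fibres of an elliptic pencil. It meets $\{b=0\}$ transversally in $dN^2\ge4$ points $p_i$. Let $\ZZ=\{a^d+\varepsilon b=0\}$ be the family of curves over a small $\varepsilon$-disc. Its central fibre is $dC_0$, and its singularities are points of type $A_{d-1}$ at the $p_i$. For $(a,b)$ in a Zariski-open set, the punctured disc maps into $U$, with locally uniform radius.

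Over the punctured disc our section comes from a line bundle, unique up to isomorphism. So it defines a class $u\in H^2(\ZZ\setminus C_0,\bbZ)$ of fibre degree $e$, invariant under the monodromy in $(a,b)$. The obstruction to extending $u$ to the resolution of $\ZZ$ is an invariant element of $H_1(C_0,\bbZ)$. It vanishes by the invariant cycle theorem, since $b_1(\Sigma)=0$. Hence $u$ extends to $\ZZ_{\rm reg}$, uniquely up to the classes of the components of $C_0$.

The second cohomology of the link of $p_i$ is $\bbZ/d$. It is generated by the class of the constant section through $p_i$, and $C_0$ has class $-1$. Let $\nu_i\in\bbZ/d$ be the local classes of $u$. After subtracting multiples of the constant sections, $u$ extends to $\ZZ$, and then its fibre degree is divisible by $d$. So $e\equiv\sum\nu_i\pmod d$.

{\it Step 4.} Vary $b$, keeping $a$ fixed. Suppose that a monodromy transformation $\tau$ exchanges $p_i$ and $p_j$ and fixes the other points. The class $\tau u-u$ is a combination of components of $C_0$ and has degree zero on each of them. By Zariski's lemma it is a multiple of $C_0$. Its local class at a third point vanishes, so all its local classes vanish, and $\nu_i=\nu_j$.

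Since $H^1(\Sigma,(d-1)N)=0$, the divisors cut out by $b$ on the components of $C_0$ move independently in complete linear systems. Their degrees are divisible by $d$. If such a system is very ample, its monodromy is the full symmetric group. The only other systems of positive degree occur for $d=2$, on curves of genus one or two. They are pulled back from $\bbP^1$ by a double cover, and the monodromy contains the transposition of each conjugate pair. In all cases the points split into blocks of size divisible by $d$ on which $\nu_i$ is constant. Hence $d$ divides $e$.
\end{proof}

\begin{thebibliography}{EFGMS}

\bibitem[Ab]{Ab} A. Abasheva, \emph{Shafarevich--Tate groups of holomorphic Lagrangian fibrations II}, arXiv:2407.09178.

\bibitem[AD]{AD} A. Abasheva, R. D\'eev, \emph{Complex surfaces with many algebraic structures}, arXiv:2303.10764.

\bibitem[AR]{AR} A. Abasheva, V. Rogov, \emph{Shafarevich--Tate groups of holomorphic Lagrangian fibrations}, arXiv:2112.10921.

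\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Bo]{Bo} S. Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 37 (2004).

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[DG]{DG} I. Dolgachev, M. Gross, \emph{Elliptic threefolds I: Ogg--Shafarevich theory}, J. Algebraic Geom. 3 (1994).

\bibitem[DM]{DM} R. Donagi, E. Markman, \emph{Spectral covers, algebraically completely integrable, Hamiltonian systems, and moduli of bundles}, Lecture Notes in Math. 1620, Springer, 1996.

\bibitem[EFGMS]{EFGMS} P. Engel, S. Filipazzi, F. Greer, M. Mauri, R. Svaldi, \emph{Boundedness of some fibered K-trivial varieties}, preprint, 2025.

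\bibitem[EM]{EM} P. Engel, M. Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

\bibitem[Fr]{Fr} D. Freed, \emph{Special K\"ahler manifolds}, Comm. Math. Phys. 203 (1999).

\bibitem[FM]{FM} R. Friedman, J. Morgan, \emph{Smooth four-manifolds and complex surfaces}, Springer, 1994.

\bibitem[GLR]{GLR} D. Greb, C. Lehn, S. Rollenske, \emph{Lagrangian fibrations on hyperk\"ahler manifolds -- on a question of Beauville}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem[HX]{HX} C. Hacon, L. Xie, \emph{On the K\"ahler MMP and the transcendental base-point-free theorem}, arXiv:2607.24986.

\bibitem[Hu]{Hu} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds}, in: Calabi--Yau manifolds and related geometries, Springer, 2003.

\bibitem[HM]{HM} D. Huybrechts, M. Mauri, \emph{Lagrangian fibrations}, Milan J. Math. 90 (2022).

\bibitem[HW]{HW} J.-M. Hwang, R. Weiss, \emph{Webs of Lagrangian tori in projective symplectic manifolds}, Invent. Math. 192 (2013).

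\bibitem[Mar1]{Mar1} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer, 2011.

\bibitem[Mar2]{Mar2} E. Markman, \emph{Lagrangian fibrations of holomorphic-symplectic varieties of $K3^{[n]}$-type}, in: Algebraic and complex geometry, Springer, 2014.

\bibitem[Ma1]{Ma1} D. Matsushita, \emph{Higher direct images of dualizing sheaves of Lagrangian fibrations}, Amer. J. Math. 127 (2005).

\bibitem[Ma2]{Ma2} D. Matsushita, \emph{On almost holomorphic Lagrangian fibrations}, Math. Ann. 358 (2014).

\bibitem[MZ]{MZ} D. Matsushita, D.-Q. Zhang, \emph{Zariski F-decomposition and Lagrangian fibration on hyperk\"ahler manifolds}, Math. Res. Lett. 20 (2013).

\bibitem[MO]{MO} G. Mongardi, C. Onorati, \emph{Birational geometry of irreducible holomorphic symplectic tenfolds of O'Grady type}, Math. Z. 300 (2022).

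\bibitem[OA]{OA} OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint, 2026, github.com/openai/math.

\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974).

\bibitem[Sa]{Sa} F. Sakai, \emph{Kodaira dimensions of complements of divisors}, in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977.

\bibitem[Se]{Se} J.-P. Serre, appendix to K. Lauter, \emph{Geometric methods for improving the upper bounds on the number of rational points on algebraic curves over finite fields}, J. Algebraic Geom. 10 (2001).

\bibitem[Siu]{Siu} Y.-T. Siu, \emph{Extension of meromorphic maps into K\"ahler manifolds}, Ann. of Math. 102 (1975).

\bibitem[SV1]{SV1} A. Soldatenkov, M. Verbitsky, \emph{The Moser isotopy for holomorphic symplectic and C-symplectic structures}, arXiv:2109.00935.

\bibitem[SV2]{SV2} A. Soldatenkov, M. Verbitsky, \emph{Hermitian-symplectic and K\"ahler structures on degenerate twistor deformations}, arXiv:2407.07867.

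\bibitem[V]{V} M. Verbitsky, \emph{Degenerate twistor spaces for hyperk\"ahler manifolds}, J. Geom. Phys. 91 (2015).

\end{thebibliography}

\end{document}
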